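\documentclass{article}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ssmod}{SSMod}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\lep}{lep}
\DeclareMathOperator{\fil}{fil}
\DeclareMathOperator{\idom}{\mathfrak{In}}
\DeclareMathOperator{\wis}{Wis}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Constructing a module with a prescribed injectivity domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
L\'opez-Permouth and Simental proved that, over any ring, the injectivity domains of modules are exactly the hereditary pretorsion classes that contain the semisimple modules. We give a short proof by writing down a module for each such class $\mathcal{W}$. If $E$ is an injective module in which all cyclic modules embed, then $\mathcal{W}$ is the injectivity domain of the product of all submodules of $E$ that contain the trace of $\mathcal{W}$. The verification rests on one maximal submodule of a cyclic module, and uses neither essential extensions nor injective hulls. The lattice descriptions of the injective profile of a ring follow.
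\end{abstract}

\section{Introduction and preliminaries}

We fix an associative ring $R$ with $1$ and work in the category $\Mod\text{-}R$ of unital right $R$-modules. A module $M$ is {\it $N$-injective} when each morphism from a submodule of $N$ to $M$ extends to $N$. The modules $N$ with this property form the {\it injectivity domain} $\idom^{-1}(M)$. Since morphisms into a direct product are extended one coordinate at a time, a product is $N$-injective if and only if all its factors are. In the terminology of \cite{ls}, a class of the form $\idom^{-1}(M)$ is an {\it $i$-portfolio}, and the $i$-portfolios, ordered by inclusion, make up the {\it injective profile} $i\mathcal{P}(R)$.

A {\it hereditary pretorsion class}, or {\it Wisbauer class}, is a nonempty class of modules closed under submodules, homomorphic images and direct sums. These classes form a lattice $\wis\text{-}R$. Examples are the class $\ssmod\text{-}R$ of semisimple modules and the smallest Wisbauer class $\sigma[U]$ containing a given module $U$. For $\mathcal{W} \in \wis\text{-}R$, the {\it trace} $\Tr_{\mathcal{W}}(N)$ is the sum of the submodules of $N$ that lie in $\mathcal{W}$. It is an image of their direct sum, so it lies in $\mathcal{W}$ too. In particular, a module belongs to $\mathcal{W}$ as soon as all its cyclic submodules do.

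Every $i$-portfolio is a Wisbauer class \cite[Proposition 16.13]{anderson}, and it contains $\ssmod\text{-}R$ because submodules of semisimple modules are direct summands. Er, L\'opez-Permouth and S\"okmez showed in \cite[Proposition 1]{er} that $\ssmod\text{-}R$ is itself an $i$-portfolio. In \cite[Theorem 2.9]{ls}, L\'opez-Permouth and Simental obtained the full converse: every Wisbauer class containing $\ssmod\text{-}R$ is an $i$-portfolio. This is the theorem we reprove.

The argument in \cite{ls}, which is the only earlier proof we know of, has four steps. Write the class as $\sigma[U]$, and suppose that all $U$-injective modules are $N$-injective. First, the trace of $\sigma[U]$ in $N$ is shown to be nonzero when $N$ is not semisimple \cite[Lemma 2.7]{ls}. Second, this is applied to the submodules of $N$ to show that the trace is essential in $N$. Third, one obtains $N \in \sigma[U]$ by identifying several injective hulls and using the criterion that, for an $N$-injective module $X$, every morphism from $N$ to the injective hull of $X$ lands in $X$ \cite[Theorem 2.8]{ls}. Last, $\sigma[U]$ is expressed as an intersection of $i$-portfolios, and a module is chosen for each of them \cite[Lemma 2.2]{ls}.

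In Section 2 we name the module at the outset, and we replace the first three steps with a single observation: two morphisms that agree on a maximal submodule differ by a morphism whose image is simple or zero. The only existence results needed are that every module embeds in an injective module, and that every proper submodule of a cyclic module lies in a maximal one.

Several ingredients come from earlier work. Direct products, and the trace of the class in an injective module, are both used in \cite{ls}. The product of all cyclic modules is noted to realize $\ssmod\text{-}R$ in \cite[Section 3]{ls}, following \cite[Proposition 2]{er}. The easy inclusion in our proof is a standard observation about injectivity relative to a preradical (cf.\ \cite{beachy}, \cite{takehana}). Subtracting an extension from a given map into an injective module is a device familiar from the work of Johnson and Wong on quasi-injective modules \cite{johnson}, where essentiality forces the difference to vanish. What we add is the use of all the modules between the trace and the injective module, tested on maximal submodules. The difference then need not vanish, since it falls into the trace.

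To state the lattice form of the theorem we need three more notions. A {\it linear filter} is a nonempty set $\mathfrak{F}$ of right ideals that is closed under finite intersections and under passing to larger right ideals, and that contains $(I:r) = \{s \in R : rs \in I\}$ whenever $I \in \mathfrak{F}$ and $r \in R$. A {\it left exact preradical} is a subfunctor $\tau$ of the identity of $\Mod\text{-}R$ with $\tau(K) = K \cap \tau(N)$ for all $K \leq N$. The respective lattices are written $\fil\text{-}R$ and $\lep\text{-}R$. Finally, for a submodule $F$ of an injective module $\overline{E}$, put
\[
\omega_F(N) = \bigcap \{ f^{-1}(F) : f \in \Hom_R(N, \overline{E}) \}.
\]
Raggi, R\'{\i}os, Rinc\'on and Fern\'andez-Alonso \cite{raggi} call $\overline{E}$ a {\it main injective module} if $\tau = \omega_{\tau(\overline{E})}$ for every $\tau \in \lep\text{-}R$.

The following classical dictionary \cite[Chapter VI]{stenstrom} will be used only in Section 3.

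\begin{proposition}\label{dictionary}
The assignments $\mathcal{W} \mapsto \{I \leq R_R : R/I \in \mathcal{W}\}$ and $\mathcal{W} \mapsto \Tr_{\mathcal{W}}$ are lattice isomorphisms from $\wis\text{-}R$ onto $\fil\text{-}R$ and $\lep\text{-}R$, respectively.
\end{proposition}

\section{Wisbauer classes as injectivity domains}

Let $E$ be an injective module containing a copy of every cyclic module. Any injective module containing $\bigoplus_{I \leq R_R} R/I$ will do. A natural candidate for a module with injectivity domain $\mathcal{W}$ is $\Tr_{\mathcal{W}}(E)$. The integers show that this candidate can fail, and also suggest how to repair it.

\begin{example}\label{integers}
Let $R = \mathbb{Z}$, let $\mathcal{W}$ be the class of torsion groups, and take $E = \mathbb{Q} \oplus \mathbb{Q}/\mathbb{Z}$. The trace $0 \oplus \mathbb{Q}/\mathbb{Z}$ is injective, so its injectivity domain is too large. However, the intermediate group $L = 2\mathbb{Z} \oplus \mathbb{Q}/\mathbb{Z}$ detects that $\mathbb{Z} \notin \mathcal{W}$: the inclusion $2\mathbb{Z} \rightarrow L$ does not extend to $\mathbb{Z}$, because $(2,0) \notin 2L$.
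\end{example}

In Example \ref{integers} we added to the trace a maximal submodule of the cyclic module that we wanted to exclude. This works over every ring.

\begin{theorem}\label{main}
Let $\mathcal{W}$ be a Wisbauer class containing $\ssmod\text{-}R$, let $T = \Tr_{\mathcal{W}}(E)$, and let
\[
M = \prod_{T \leq L \leq E} L
\]
be the product of all submodules of $E$ that contain $T$. Then $\idom^{-1}(M) = \mathcal{W}$.
\end{theorem}

\begin{proof}
Let $N \in \mathcal{W}$ and $T \leq L \leq E$. A morphism from a submodule of $N$ to $L$ extends to a morphism $N \rightarrow E$. The image of the extension belongs to $\mathcal{W}$, so it lies in $T \leq L$. Thus every factor $L$ is $N$-injective, and so is $M$.

Now let $N \notin \mathcal{W}$. Some cyclic submodule of $N$ is not in $\mathcal{W}$; let $C$ be a copy of it in $E$. Injectivity domains are closed under submodules, so it suffices to find a factor of $M$ that is not $C$-injective. Since $C \cap T \in \mathcal{W}$, we have $C \cap T \neq C$. Choose a maximal submodule $K$ of $C$ containing $C \cap T$, and put $L = K + T$. By the modular law,
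\[
C \cap L = K + (C \cap T) = K \neq C.
\]
Suppose that the inclusion $K \rightarrow L$ extends to $f : C \rightarrow L$. The morphism $d : C \rightarrow E$ given by $d(c) = c - f(c)$ vanishes on $K$. Hence $d(C)$ is simple or zero, and so $d(C) \leq T$. But then $C \leq f(C) + d(C) \leq L$, a contradiction. Therefore $L$ is not $C$-injective.
\end{proof}

The comparison theorem \cite[Theorem 2.8]{ls}, on which the original proof depends, is now a consequence.

\begin{corollary}
Let $U$ be a module with $\ssmod\text{-}R \subseteq \sigma[U]$. A module $N$ lies in $\sigma[U]$ if and only if all $U$-injective modules are $N$-injective.
\end{corollary}

\begin{proof}
Any injectivity domain containing $U$ contains $\sigma[U]$. By Theorem \ref{main}, one of them equals $\sigma[U]$.
\end{proof}

\section{The injective profile as a lattice}

It remains to translate Theorem \ref{main} into the other languages of Section 1. This gives \cite[Theorem 2.9]{ls} in its complete form.

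\begin{theorem}\label{lattices}
For every ring $R$, the profile $i\mathcal{P}(R)$ equals the interval $[\ssmod\text{-}R, \Mod\text{-}R]$ of $\wis\text{-}R$. It is isomorphic to each of the following lattices.
\begin{enumerate}
\item The linear filters that contain all maximal right ideals.
\item The left exact preradicals $\tau$ with $\Soc \leq \tau$.
\item The fully invariant submodules of $\overline{E}$ that contain $\Soc(\overline{E})$, where $\overline{E}$ is any main injective module.
\end{enumerate}
\end{theorem}

\begin{proof}
We recalled in Section 1 that $i\mathcal{P}(R)$ is contained in the interval, and Theorem \ref{main} gives the reverse inclusion.

A Wisbauer class contains $\ssmod\text{-}R$ exactly when it contains $R/I$ for all maximal right ideals $I$. Moreover, the trace of $\ssmod\text{-}R$ is the socle. So the isomorphisms of Proposition \ref{dictionary} carry the interval onto (1) and (2).

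For (3) we use the correspondence $\tau \mapsto \tau(\overline{E})$ of \cite{raggi}, and include its verification. The submodule $\tau(\overline{E})$ is fully invariant because $\tau$ is a subfunctor of the identity. Conversely, let $F \leq \overline{E}$ be fully invariant. If $g : N \rightarrow N'$ and $x \in \omega_F(N)$, then $fg(x) \in F$ for all $f : N' \rightarrow \overline{E}$, so $\omega_F$ is a subfunctor of the identity. It is left exact because, for $K \leq N$, the morphisms $K \rightarrow \overline{E}$ are precisely the restrictions of the morphisms $N \rightarrow \overline{E}$. The identity map gives $\omega_F(\overline{E}) \leq F$, and full invariance gives equality. Since also $\omega_{\tau(\overline{E})} = \tau$ by the definition of a main injective module, the order-preserving maps $\tau \mapsto \tau(\overline{E})$ and $F \mapsto \omega_F$ are mutually inverse. They match $\Soc$ with $\Soc(\overline{E})$, and hence (2) with (3).
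\end{proof}

\end{document}
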